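\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\np}[1]{\|#1\|_{(p)}}
\DeclareMathOperator{\logit}{logit}
\def\T{{\mathrm{\scriptscriptstyle T}}}

\title{Horvitz--Thompson estimators under balanced sampling: an optimal Berry--Esseen bound and confidence bands for functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference under balanced sampling relies on a normal approximation with the residual variance of Deville \& Till\'e, whose derivation is heuristic. We study an extension of Sampford's design to $p$ arbitrary balancing variables. It has prescribed inclusion probabilities and an explicit formula, and it can be simulated to any accuracy in polynomial time. For this design we prove the Deville--Till\'e approximation, with a Berry--Esseen bound whose constant is absolute. No condition is placed on the inclusion probabilities or on the balancing variables. For bounded data and residuals the error is of order $p/\sqrt n$, where $n$ is the sample size, and we show that no balanced design can do better in general. For a population of curves we also obtain a concentration inequality of Talagrand type for the uniform error, a functional Central Limit Theorem, and asymptotically exact confidence bands that require no second order inclusion probabilities.
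\end{abstract}

\noindent\textbf{keywords.} Cube method; Functional Central Limit Theorem; Log-concave distribution; Sampford sampling; Survey sampling; Variance approximation.

\section{Introduction}

An operator of millions of electricity meters can afford to collect detailed load curves from only a sample of them. It does, however, know a good deal about every meter, such as its contract, its location and its past consumption. Cardot \& Josserand (2011) asked how such information should guide the selection of the sample so that the mean curve is estimated within a narrow confidence band. They showed that stratification brings large gains, and named a fuller use of auxiliary information as a direction for further work. Their bands assume a Central Limit Theorem for real variables, which is available for few designs. Such a theorem cannot be deduced from low order inclusion probabilities (Chen, 2026).

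The standard way to use many auxiliary variables at the design stage is to balance the sample on them, usually with the cube method of Deville \& Till\'e (2004). Deville \& Till\'e (2005) proposed to approximate the variance of the Horvitz--Thompson estimator by a weighted sum of squared regression residuals. They reached this formula by treating the design as conditioned Poisson sampling and the Poisson estimators as jointly Gaussian. We ask whether there is a computable balanced design, with prescribed inclusion probabilities, for which this approximation is a theorem, and how many variables it can balance.

When only the sample size is fixed, the answer goes back to H\'ajek (1964); see Berger (1998) for rates and Cardot \textit{et al.} (2014) for curves. For several variables the results known to us are partial. The rejective procedure of Fuller (2009) balances approximately and changes the inclusion probabilities. Davezies \textit{et al.} (2024) study normality under the cube method for a fixed number of variables, in a linear model with independent units. The Gram--Schmidt walk of Harshaw \textit{et al.} (2024) penalizes imbalance without removing it. Chatterjee \textit{et al.} (2023) prove its asymptotic normality with the residual variance, for probabilities $1/2$ and under a condition on the covariate matrix that forces $p=o(n^{1/5})$.

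We answer both questions with a design that maximizes a random linear function over the balancing polytope. The probability distribution itself is not new. It is given by the barycentric coordinates of Wachspress (1975) and Warren (1996), in the polar form of Ju \textit{et al.} (2005). Niazadeh \textit{et al.} (2023) obtained its explicit weights in their work on Bernoulli factories, and noticed that they extend those of Sampford (1967). Our contribution is the distribution theory, which rests on two facts. The logarithm of the normalizing constant is a Lipschitz function of the logits of the inclusion probabilities. Moreover, truncated means of the estimator are ratios of normalizing constants, in which the study variable plays the role of one more balancing variable. Together these facts replace the local limit theorem that conditioning would ordinarily require.

\section{Notation, estimators and basic properties}

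Each unit $k$ of $U=\{1,\dots,N\}$ carries a continuous curve $Y_k$ on $[0,T]$ and a prescribed inclusion probability $\pi_k\in(0,1)$. Put $n=\sum_k\pi_k$, $d_k=\pi_k(1-\pi_k)$ and $D=\mathrm{diag}(d_k)$. If $I\in\{0,1\}^N$ is the vector of sample indicators, the mean curve $\mu_N=N^{-1}\sum_kY_k$ is estimated by $\widehat\mu_N=N^{-1}\sum_kI_kY_k/\pi_k$, so that
\[
\widehat\mu_N(t)-\mu_N(t)=n^{-1}\ip{z(t)}{I-\pi},\qquad z_k(t)=\frac{nY_k(t)}{N\pi_k}.
\]

Let $a_k\in\R^p$ be the vector of auxiliary variables of unit $k$ divided by $\pi_k$. The matrix $A$ with columns $a_k$ is assumed to have rank $p$, with $1\le p<N$. The balanced samples are the integer points of the polytope
\[
Q=\{y\in[0,1]^N:Ay=A\pi\}.
\]
As there may be none, a balanced design has two phases. The flight phase draws a vertex $X$ of $Q$ with $\E(X)=\pi$. A vertex has at most $p$ fractional coordinates, and the landing phase rounds them so that $\E(I\mid X)=X$. All our results hold for every such landing. If $\np v$ denotes the sum of the $p$ largest of $|v_1|,\dots,|v_N|$, then
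\begin{equation}\label{landing}
|\ip v{I-X}|\le\np v,\qquad v\in\R^N.
\end{equation}
For $z\in\R^N$, the residual vector and the Deville--Till\'e variance are
\begin{equation}\label{resid}
e=z-A^\T M^{-1}ADz,\qquad \sigma^2=\sum_kd_ke_k^2,\qquad\text{where } M=ADA^\T.
\end{equation}
We have $ADe=0$, and $\ip z{y-\pi}=\ip e{y-\pi}$ for $y\in Q$.

We now define the flight phase. On the subspace $W=\ker A$, consider
\[
h_\pi(\theta)=\max_{y\in Q}\ip\theta{y-\pi}.
\]
Draw $\Theta\in W$ with density proportional to $\exp(-h_\pi)$, and let $X$ be the almost surely unique maximizer of $\ip\Theta y$ over $Q$. We call this the \emph{balanced Sampford design}. When the $\pi_k$ are equal and the $a_k$ contain a constant, $X$ is a vector of regression rank scores of $\Theta$ (Gutenbrunner \& Jure\v ckov\'a, 1992).

To describe the law of $X$, consider the pairs $(J,\omega)$ such that $|J|=p$, the submatrix $A_J$ is invertible and $\omega\in\{0,1\}^{U\setminus J}$. Let $y(J,\omega)$ be the solution of $Ay=A\pi$ that equals $\omega$ outside $J$. To break ties, fix $\eta\in\R^p$ such that no $A_J^{-1}\eta$ has a zero coordinate. Let $\mathcal B$ be the set of pairs for which the corresponding solution of $Ay=A\pi+\xi\eta$ lies in $[0,1]^N$ for all small $\xi>0$. It depends on $\pi$ only through $A\pi$. Put
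\begin{equation}\label{weights}
w_\pi(J,\omega)=|\det A_J|\prod_{k\in J}d_k\prod_{k\notin J}\pi_k^{\omega_k}(1-\pi_k)^{1-\omega_k},\qquad Z_A(\pi)=\sum_{\mathcal B}w_\pi(J,\omega).
\end{equation}

\begin{proposition}\label{basic}
Let $\delta=\min_k\min(\pi_k,1-\pi_k)$.

(i) We have $\E(X)=\pi$, and $X$ is distributed as $y(J,\omega)$, where $(J,\omega)$ is drawn from $\mathcal B$ with probability $w_\pi(J,\omega)/Z_A(\pi)$.

(ii) The entropy of $I$ is within $p\log(N/\delta)$ of the largest entropy of a design with inclusion probabilities $\pi$.

(iii) The law of $X$ can be simulated within total variation distance $\kappa<1/2$ by solving $O[N^4\delta^{-2}\log\{N/(\delta\kappa)\}]$ linear programs of polynomial size.
\end{proposition}

If $p=1$, $a_k=1$ and $n$ is an integer, the choice $\eta=-1$ gives a sample $s$ of size $n$ the weight $\prod_{k\in s}\pi_k\prod_{k\notin s}(1-\pi_k)\sum_{k\in s}(1-\pi_k)$. This is Sampford's design.

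\section{Finite sample properties}

In this section $A$ and $\pi$ are arbitrary. Here and in the Appendix, $C$ denotes an absolute constant whose value may change.

\subsection{Comparison with Poisson sampling}

\begin{proposition}\label{laplace}
Let $B_k$ be Bernoulli variables with means $\pi_k$. For every $v\in\R^N$,
\[
\E\exp\ip v{X-\pi}\le\exp\{2\np v\}\prod_k\E\exp\{v_k(B_k-\pi_k)\}.
\]
\end{proposition}

The usual derivation of Bernstein's inequality now gives, for $x>0$,
\begin{equation}\label{bernstein}
\Pa\Big\{|\ip v{X-\pi}|>\Big(2x\sum_kd_kv_k^2\Big)^{1/2}+\frac x3\|v\|_\infty+2\np v\Big\}\le2\exp(-x).
\end{equation}
Hence, for $m\ge1$ and a constant $C_m$ depending only on $m$,
\begin{equation}\label{moments}
\big(\E|\ip v{X-\pi}|^m\big)^{1/m}\le C_m\Big\{\Big(\sum_kd_kv_k^2\Big)^{1/2}+\np v\Big\}.
\end{equation}
By (\ref{landing}), both bounds hold for $I$ after adding $\np v$. Taking $v=e$ in (\ref{bernstein}) gives a Bernstein inequality with exactly the Deville--Till\'e variance.

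\subsection{Normal approximation}

Our main result concerns a real study variable, such as the value of the curves at one instant. We write $\Phi$ and $\phi$ for the standard normal distribution function and density.

\begin{theorem}\label{main}
Let $z\in\R^N$, let $e$ and $\sigma$ be given by (\ref{resid}) with $\sigma>0$, and put $\Delta=\ip z{I-\pi}$. Under the balanced Sampford design,
\[
\sup_{x\in\R}\big|\Pa(\Delta\le\sigma x)-\Phi(x)\big|+\Big|\frac{\{\mathrm{var}(\Delta)\}^{1/2}}{\sigma}-1\Big|\le C\,\frac{\np e+\np z}{\sigma}.
\]
The same bound holds for $\ip z{X-\pi}$ without the term $\np z$.
\end{theorem}

The balancing variables may be discrete, heavy tailed or nearly collinear, since they enter the bound only through $p$ and the residuals. If $z$ and $e$ are bounded and $\sigma^2$ is of order $n$, the error is $O(p/\sqrt n)$, whatever the sampling fraction. Section~5 shows that this order is optimal.

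\subsection{Concentration of the uniform error}

Let $e(t)$ be the residual vector of $z(t)$, and $S=n\sup_t|\widehat\mu_N(t)-\mu_N(t)|$. Put
\begin{gather*}
\nu=\E\sup_t\sum_k|I_k-\pi_k|\,e_k(t)^2,\qquad b=\sup_t\|e(t)\|_\infty,\\
b_p=\sup_t\{\np{e(t)}+\np{z(t)}\}.
\end{gather*}

\begin{proposition}\label{talagrand}
For all $x>0$, $\ \Pa[S>\E(S)+C\{(\nu x)^{1/2}+bx+b_p\}]\le\exp(-x)$.
\end{proposition}

This is the upper tail of the inequality of Talagrand (1996), with the residuals in place of the curves and the extra term $b_p$. It requires no smoothness of the trajectories. Adamczak \& Polaczyk (2023) proved inequalities of this kind for conditional Poisson sampling with fixed size.

\section{Asymptotic properties}

\subsection{Assumptions}

Consider a sequence of populations in which $n$, $p$, $A$ and $\pi$ may all vary with $N$. Let $|f|_\beta=\sup_t|f(t)|+\sup_{t\ne t'}|f(t)-f(t')|/|t-t'|^\beta$, and define
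\[
\gamma_N(t,t')=n^{-1}\sum_kd_ke_k(t)e_k(t'),\qquad \ell=\max_ka_k^\T M^{-1}a_k.
\]

\noindent\textit{Assumption} 1. For some $\beta\in(0,1]$, the sequence $n^{-1}\sum_kd_k|e_k|_\beta^2$ is bounded.

\medskip
\noindent\textit{Assumption} 2. The sum of the $p$ largest values of $|e_k|_\beta+\sup_t|z_k(t)|$ is $o(\sqrt n)$.

\medskip
\noindent\textit{Assumption} 3. We have $p\ell\to0$ and $\liminf_N\inf_t\gamma_N(t,t)>0$.

\medskip
Assumption 1 follows, for small $\beta$, from Assumptions 1, 2 and 4 of Cardot \& Josserand (2011). Indeed, taking residuals does not increase weighted mean squares, and Kolmogorov's continuity criterion then applies. If the norms in Assumption 2 are bounded and $\ell=O(p/n)$, Assumption 2 and the first part of Assumption 3 both hold when $p=o(\sqrt n)$. Assumption 3 is needed only for the studentized bands.

\subsection{Asymptotic normality and confidence bands}

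\begin{proposition}\label{fclt}
Let Assumptions 1 and 2 hold, and suppose that $\gamma_N\to\gamma$ pointwise. Then $\sqrt n(\widehat\mu_N-\mu_N)$ converges in distribution in $C[0,T]$ to a centred Gaussian process with covariance function $\gamma$.
\end{proposition}

Regress $z_k(t)$ on $a_k$ within the sample, with weights $1-\pi_k$, and let $\widehat e_k(t)$ be the residuals. Given the sample, and with independent standard normal $\zeta_k$, the process
\[
G^*(t)=n^{-1/2}\sum_kI_k(1-\pi_k)^{1/2}\,\widehat e_k(t)\,\zeta_k
\]
has covariance $\widehat\gamma(t,t')=n^{-1}\sum_kI_k(1-\pi_k)\widehat e_k(t)\widehat e_k(t')$. Following the simulation approach of Cardot \textit{et al.} (2013), let $c_\alpha$ be the conditional $(1-\alpha)$ quantile of $\sup_t|G^*(t)|/\widehat\gamma(t,t)^{1/2}$.

\begin{proposition}\label{bands}
Under Assumptions 1--3, $\sup_{t,t'}|\widehat\gamma(t,t')-\gamma_N(t,t')|\to0$ in probability and, for $\alpha\in(0,1)$,
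\[
\Pa\Big[|\widehat\mu_N(t)-\mu_N(t)|\le c_\alpha\{\widehat\gamma(t,t)/n\}^{1/2}\text{ for all }t\in[0,T]\Big]\to1-\alpha.
\]
\end{proposition}

\section{Stratified sampling designs}

If $a_k$ is the vector of stratum indicators, $Q$ is a product and the strata are sampled independently. With integer stratum sample sizes and constant $\pi_k$ in each stratum, we recover stratified simple random sampling. Further variables, for instance scores of past load curves, can be added to $a_k$ without changing $\pi$, and this can only decrease $\gamma_N$ in the positive semidefinite order. For two crossed stratifications with integer margins, $A$ is totally unimodular, so no landing is needed.

A stratified population also shows that Theorem~\ref{main} is optimal. Let $p$ and $m$ be odd, and take $p+1$ strata of $m$ units each, with $\pi_k=1/2$. Let $z_k=1$ on half of the strata and $z_k=-1$ on the others. Let the rows of $A$ span the vectors that are constant within strata and orthogonal to $z$. The sample size is then fixed, all units have the same leverage, $e=z$, $\sigma=\sqrt N/2$ and $\np e=p$.

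\begin{proposition}\label{sharp}
In this population, every design whose flight phase ends at a vertex of $Q$ satisfies $|\Delta|\ge(p+1)/2$ almost surely. Consequently,
\[
\sup_x\big|\Pa(\Delta\le\sigma x)-\Phi(x)\big|\ge\Phi\Big(\frac{p+1}{\sqrt N}\Big)-\frac12,\qquad\frac{\mathrm{var}(\Delta)}{\sigma^2}\ge\frac{(p+1)^2}N.
\]
\end{proposition}

The proposition covers every exactly balanced design and every version of the cube method that completes its flight phase. Its first bound has the order of $\min\{1,\np e/\sigma\}$. Thus no such design can extend the range $p=o(\sqrt n)$, even for bounded data and equal leverages.

\section{Concluding remarks}

The normal approximation with the Deville--Till\'e variance holds for the balanced Sampford design, with the best error that a balanced design can guarantee. Our upper bounds concern this design. They say nothing about the usual implementations of the cube method, or about the design of exactly maximal entropy.

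The algorithm behind Proposition~\ref{basic} is polynomial, but much slower than the cube method, and we have not tested it on data. A faster sampler for the weights (\ref{weights}) would be of practical value. It would also be useful to have a rate for the coverage error in Proposition~\ref{bands}.

\appendix
\section*{Appendix: proofs}

Put $\rho_a(r)=\max_{0\le x\le1}r(x-a)=r_+-ar$. For any $\pi'\in(0,1)^N$, define $h_{\pi'}$, $w_{\pi'}$ and $Z_A(\pi')$ as in Section~2, using the polytope through $\pi'$. If $r-\theta$ lies in the row space of $A$, then
\begin{equation}\label{weak}
h_{\pi'}(\theta)\le\sum_k\rho_{\pi'_k}(r_k),
\end{equation}
because $\ip\theta{y-\pi'}=\ip r{y-\pi'}$ on that polytope.

\begin{proof}[Proof of Proposition~\ref{basic}]
On $W$ we have $\delta|\theta|\le h_\pi(\theta)\le\sqrt N|\theta|$, and $\nabla h_\pi(\Theta)=X-\pi$ almost surely. The gradient of $\exp(-h_\pi)$ has integral zero, so $\E(X)=\pi$.

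Given $J$ and $\theta\in W$, let $r$ be the vector that vanishes on $J$ and differs from $\theta$ by an element of the row space of $A$. Define the cone
\[
\mathcal C(J,\omega)=\{\theta\in W:(2\omega_k-1)r_k\ge0\text{ for all }k\notin J\}.
\]
For small $\xi>0$, every vertex of $\{y\in[0,1]^N:Ay=A\pi+\xi\eta\}$ has exactly $p$ fractional coordinates. These vertices correspond one to one to the pairs in $\mathcal B$, and their normal cones are the $\mathcal C(J,\omega)$. The cones indexed by $\mathcal B$ therefore partition $W$ up to a null set. On such a cone, $y(J,\omega)$ belongs to $Q$ and maximizes $\ip ry$ over the whole cube. Hence $X=y(J,\omega)$ there, and (\ref{weak}) is an equality for $\pi'=\pi$.

By the identity between complementary minors of an orthogonal matrix, the map $(r_k)_{k\notin J}\mapsto\theta$ has Jacobian $|\det A_J|/\det(AA^\T)^{1/2}$. Integration over the half-line of $r_k$ contributes the factor $1/|\omega_k-\pi'_k|$. With $c_A(\pi')=\det(AA^\T)^{1/2}\prod_k\pi'_k(1-\pi'_k)$, we obtain, for every pair $(J,\omega)$ and every $\pi'$,
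\begin{equation}\label{cone}
c_A(\pi')\int_{\mathcal C(J,\omega)}\exp\Big\{-\sum_k\rho_{\pi'_k}(r_k)\Big\}d\theta=w_{\pi'}(J,\omega).
\end{equation}
Taking $\pi'=\pi$ proves (i) and shows that
\begin{equation}\label{Z}
Z_A(\pi)=c_A(\pi)\int_W\exp\{-h_\pi(\theta)\}\,d\theta.
\end{equation}
From now on $(J,\omega)$ is the label of the cone containing $\Theta$. Given this label, the $|r_k|$, $k\notin J$, are independent exponential variables with rates $|\omega_k-\pi_k|$.

For fixed $J$, the cones $\mathcal C(J,\omega)$ over all $\omega$ also partition $W$. So (\ref{weak})--(\ref{Z}) give $Z_A(\pi)\ge|\det A_J|\prod_{k\in J}d_k$. Since $I=\omega$ outside $J$, every sample is at most $(N/\delta)^p$ times as likely as under Poisson sampling. Poisson sampling maximizes the entropy, and the entropy deficit of a design with the same $\pi$ equals its Kullback--Leibler divergence from Poisson sampling. This proves (ii).

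The vertex $X$ depends only on the direction of $\Theta$, which is distributed as the direction of a uniform point of $\{\theta\in W:h_\pi(\theta)\le1\}$. This body lies between the centred balls of radii $R_0=N^{-1/2}$ and $R_1=1/\delta$. Lov\'asz \& Vempala (2006) show that, in dimension at most $N$, hit-and-run started at the centre is within $\kappa$ of uniform after $O[N^3(R_1/R_0)^2\log\{R_1/(R_0\kappa)\}]$ steps. Each step needs the two ends of a chord. These are found by linear programming, since $h_\pi(\theta)=\min_\lambda\sum_k\rho_{\pi_k}(\theta_k-a_k^\T\lambda)$. This proves (iii).
\end{proof}

Let $\tau_k=\logit\pi'_k-\logit\pi_k$ and $\Lambda_k(x)=\log\E\exp(xB_k)$. From (\ref{weights}),
\begin{equation}\label{ratio}
\log\frac{w_{\pi'}(J,\omega)}{w_\pi(J,\omega)}=\ip\tau{X-\pi}-\sum_k\{\Lambda_k(\tau_k)-\pi_k\tau_k\}+R,
\end{equation}
where $R=\sum_{k\in J}\{\tau_k(1-X_k)-\Lambda_k(\tau_k)\}$. As $\Lambda_k(\tau_k)$ lies between $0$ and $\tau_k$, we have $|R|\le\np\tau$.

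\begin{lemma}\label{lip}
For all $\pi,\pi'\in(0,1)^N$, whether or not $A\pi'=A\pi$,
\[
\E(w_{\pi'}/w_\pi)\le Z_A(\pi')/Z_A(\pi),\qquad|\log Z_A(\pi')-\log Z_A(\pi)|\le\np\tau,
\]
where the expectation refers to the design with probabilities $\pi$.
\end{lemma}

\begin{proof}
Sum (\ref{cone}) over the set $\mathcal B$ attached to $\pi$. By (\ref{weak}) and (\ref{Z}) the sum is at most $Z_A(\pi')$, which is the first claim. Now apply Jensen's inequality to (\ref{ratio}). Since $\E(X)=\pi$ and $\Lambda_k(x)-\pi_kx\le x^2/8$,
\[
\log Z_A(\pi')-\log Z_A(\pi)\ge-|\tau|^2/8-\np\tau.
\]
Divide the segment from $\logit\pi$ to $\logit\pi'$ into $m$ equal parts and add the $m$ resulting inequalities. The lower bound becomes $-|\tau|^2/(8m)-\np\tau$. Let $m\to\infty$, and then exchange $\pi$ and $\pi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{laplace}]
Choose $\pi'$ so that $\tau=v$, exponentiate (\ref{ratio}) and apply both parts of Lemma~\ref{lip}.
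\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{landing}) it suffices to treat $H(X)$, where $H(y)=\ip e{y-\pi}$. Rescale so that $\sigma=1$, and put $\varepsilon=\np e$. If $\varepsilon$ exceeds a fixed constant, the result follows from (\ref{moments}). We therefore assume that $\varepsilon$ is smaller than a sufficiently small absolute constant. All $O(\cdot)$ terms below have absolute constants. Note that $\|e\|_\infty\le\varepsilon$ and $\|e\|_{(p+1)}\le2\varepsilon$. Since $\sum_k|e_k|\ge2$, we have $p+1<N$.

Let $L=\varepsilon^{-1/4}$ and, for $|u|\le L$, put $\pi^u=\pi+uDe$. Then $\pi^u\in Q$ and $H(\pi^u)=u$. With $d^u_k=\pi^u_k(1-\pi^u_k)$ and $g_k(u)=\logit\pi_k^u$,
\begin{equation}\label{path}
d_k^u=d_k\{1+O(\varepsilon|u|)\},\qquad g_k'(u)=d_ke_k/d_k^u=e_k\{1+O(\varepsilon|u|)\}.
\end{equation}
In particular $\pi^u\in(0,1)^N$. Write $\Pa_u$ and $\E_u$ for the design $(A,\pi^u)$; all these designs share the same set $\mathcal B$. Proposition~\ref{laplace} gives
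\begin{equation}\label{tail}
\E_u\exp|H-u|\le C.
\end{equation}

Let $\tilde A$ be $A$ with the additional row $e^\T$. It has rank $p+1$, because $ADe=0$ and $\ip e{De}=1$. Objects attached to $\tilde A$ carry a tilde. In particular $\tilde\E_x$ refers to the design $(\tilde A,\pi^x)$, whose polytope is $Q\cap\{H=x\}$. Call $x$ regular if it is not one of the finitely many values of $H$ at the vertices of $Q$, and put
\[
G(u,x)=\E_u\{(H-u)1_{H>x}\}.
\]

\emph{Step 1: an exact formula.} We show that, for $|u|,|x|\le L$ with $x$ regular,
\begin{equation}\label{exact}
G(u,x)=\frac{Z_{\tilde A}(\pi^x)}{Z_A(\pi^u)}\;\tilde\E_x\Big(\frac{\tilde w_{\pi^u}}{\tilde w_{\pi^x}}\Big).
\end{equation}
This computes the density of the zero bias transform of Goldstein \& Reinert (1997), up to normalization.

Let $e^*$ be the orthogonal projection of $e$ on $W$, so that $W=\tilde W\oplus\R e^*$. Fix $\theta$ in a cone $\tilde{\mathcal C}(J,\omega)$ of the design $(\tilde A,\pi^x)$. Let $r=\theta-A^\T\lambda+s_0e$ be the associated vector and $y\in Q\cap\{H=x\}$ the associated vertex. Consider the convex function $\psi(s)=h_{\pi^u}(\theta+se^*)$. Since $y$ maximizes $\ip r\cdot$ over the cube, it maximizes $\ip{\theta+s_0e^*}\cdot$ over $Q$. Therefore
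\[
\psi(s_0)=\sum_k\rho_{\pi_k^u}(r_k),\qquad\psi(s)\ge\psi(s_0)+(s-s_0)(x-u).
\]
Wherever the maximizing vertex $X$ for $\theta+se^*$ is unique, $\psi'(s)=H(X)-u$. As $x$ is regular, it follows that $H(X)>x$ for $s>s_0$ and $H(X)<x$ for $s<s_0$. Thus, for almost every $\theta$,
\[
\int_\R\{H(X)-u\}1_{H(X)>x}\exp\{-\psi(s)\}\,ds=\exp\{-\psi(s_0)\}=\exp\Big\{-\sum_k\rho_{\pi^u_k}(r_k)\Big\}.
\]
Lebesgue measure on $W$ is $|e^*|\,ds\,d\theta$, and $|e^*|\,c_A(\pi^u)=c_{\tilde A}(\pi^u)$. Integrate over $\theta\in\tilde W$, using (\ref{cone}) for $\tilde A$ and (\ref{Z}) for $A$. We find that $Z_A(\pi^u)G(u,x)$ is the sum of $\tilde w_{\pi^u}(J,\omega)$ over the pairs of the design $(\tilde A,\pi^x)$. This is (\ref{exact}).

\emph{Step 2: evaluation of the formula.} Put $m=1+|u|+|x|$, so that $\varepsilon m^3\le1$. By (\ref{path}),
\[
\tau=g(u)-g(x)=(u-x)e+q,\qquad|q_k|\le C\varepsilon m^2|e_k|,\qquad\|\tau\|_{(p+1)}\le C\varepsilon m.
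\]
Apply (\ref{ratio}) to the design $(\tilde A,\pi^x)$, with $\pi'=\pi^u$. The remainder $R$ is $O(\varepsilon m)$. The deterministic sum equals
\[
\tfrac12\sum_kd_k^x\tau_k^2\{1+O(|\tau_k|)\}=\tfrac12(u-x)^2+O(\varepsilon m^3).
\]
This design is balanced on $e$, so the linear term reduces to $\ip q{X-\pi^x}$. Jensen's inequality and Proposition~\ref{laplace} give
\[
0\le\log\tilde\E_x\exp\ip q{X-\pi^x}\le2\|q\|_{(p+1)}+\sum_kd_k^xq_k^2\le C\varepsilon^2m^4\le C\varepsilon m^3.
\]
Finally, Lemma~\ref{lip}, applied to $\tilde A$ and to $A$, shows that the first factor in (\ref{exact}) is $\exp\{O(\varepsilon m)\}Z_{\tilde A}(\pi)/Z_A(\pi)$. With $K=Z_{\tilde A}(\pi)/\{\phi(0)Z_A(\pi)\}$, we conclude that
\begin{equation}\label{local}
G(u,x)=K\phi(x-u)\{1+O(\varepsilon m^3)\}.
\end{equation}
Taking $u=0$ and $x$ near $0$, we see from (\ref{tail}) that $K\le C$.

\emph{Step 3: the distribution function.} Fix a regular $x\in[-1,L]$, and let $F(u)=\Pa_u(H>x)$ for $-L\le u\le0$. By (\ref{tail}), $F(u)\le C\exp(-|u|)$. Differentiating (\ref{weights}) gives
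\[
\frac d{du}\log w_{\pi^u}=\ip{g'(u)}{X-\pi^u}+\sum_{k\in J}g_k'(u)(1-X_k-\pi_k^u),
\]
and the last sum is $O(\varepsilon)$. The score of $\Pa_u$ is this expression minus its mean, namely
\[
H-u+\ip{g'(u)-e}{X-\pi^u}+O(\varepsilon).
\]
By (\ref{moments}) and (\ref{path}), the middle term has $L^2(\Pa_u)$ norm $O(\varepsilon|u|)$. The Cauchy--Schwarz inequality yields
\[
F'(u)=G(u,x)+O\{\varepsilon(1+|u|)\exp(-|u|/2)\}.
\]
Integrate from $-L$ to $0$ and use (\ref{local}). In this range $m\le3+|x-u|$, and both $F(-L)$ and $1-\Phi(x+L)$ are $O(\varepsilon)$. Hence
\[
\Pa(H>x)=K\{1-\Phi(x)\}+O(\varepsilon).
\]
Replacing $e$ by $-e$ leaves $K$ unchanged, by (\ref{Z}). So we also have $\Pa(H<x)=K\Phi(x)+O(\varepsilon)$ for regular $x\in[-L,1]$. Adding the two relations at a regular point of $(-1,1)$ gives $K=1+O(\varepsilon)$. For $|x|>L$ the tails are $O(\varepsilon)$ by (\ref{tail}). Right continuity extends the bound to the points that are not regular.

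\emph{Step 4: the variance.} Since $\E(H)=0$, Fubini's theorem gives $\E(H^2)=\int_\R G(0,x)\,dx$. By (\ref{local}), the range $|x|\le L$ contributes $1+O(\varepsilon)$. Outside this range $0\le G(0,x)\le\E(|H|1_{|H|\ge|x|})\le C\exp(-|x|/2)$, which contributes $O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{talagrand}]
Let $f$ be a convex function on $\R^N$, and let $v=v(X)$ be a subgradient of $f$ at $X$. Put $c_k(y)=y_k(1-\pi_k)+(1-y_k)\pi_k$ and $V_f=\sum_kc_k(X)v_k^2$. We first show that, for $s\ge0$,
\begin{equation}\label{convex}
\E\exp\{sf(X)-s^2V_f/2-s\np v\}\le\exp\{s\E f(X)\}.
\end{equation}
We use Pr\'ekopa's theorem in the manner of Cordero-Erausquin \& Klartag (2015). The function $h^s(\theta)=\max_y\{\ip\theta{y-\pi}-sf(y)\}$, where $y$ runs over the vertices of $Q$, is jointly convex in $(\theta,s)$. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), so $s\mapsto\log\int_W\exp(-h^s)$ is concave. Its derivative at $0$ is $\E f(X)$. Therefore
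\[
\E\exp\{h^0(\Theta)-h^s(\Theta)\}\le\exp\{s\E f(X)\}.
\]
By convexity of $f$,
\begin{align*}
h^0(\Theta)-h^s(\Theta)&=\min_y\Big\{sf(y)+\sum_{k\notin J}|r_k||y_k-X_k|\Big\}\\
&\ge sf(X)-s\np v-\sum_{k\notin J}(s|v_k|-|r_k|)_+.
\end{align*}
Given $(J,\omega)$, the variable $|r_k|$ is exponential with rate $c_k(X)$, so the last sum has conditional mean at most $s^2V_f/2$. The conditional Jensen inequality proves (\ref{convex}).

Now take $f(y)=\sup_t|\ip{e(t)}{y-\pi}|$ and $f_2(y)=\sup_t\sum_kc_k(y)e_k(t)^2$. Their subgradients can be chosen of the form $\pm e(t)$ and $\{(1-2\pi_k)e_k(t)^2\}_k$. Thus $V_f\le f_2(X)$ and $V_{f_2}\le b^2f_2(X)$, and the $\np\cdot$ norms of the subgradients are at most $b_p$ and $bb_p$. Also $\E f_2(X)\le\E f_2(I)=\nu$. For $0\le s\le1/(2b)$, apply (\ref{convex}) to $f_2$ with parameter $4s^2$ to get
\[
\E\exp\{2s^2f_2(X)\}\le\exp\{4s^2(\nu+bb_p)\}.
\]
Combining this, by the Cauchy--Schwarz inequality, with (\ref{convex}) for $f$ with parameter $2s$ gives
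\[
\E\exp[s\{f(X)-\E f(X)-b_p\}]\le\exp\{2s^2(\nu+bb_p)\}.
\]
The result follows from Chernoff's bound, $(bb_px)^{1/2}\le b_p+bx$ and $|S-f(X)|\le b_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fclt}]
By (\ref{landing}) and Assumption 2, $\sqrt n(\widehat\mu_N-\mu_N)$ differs by $o(1)$, uniformly in $t$, from $G_N(t)=n^{-1/2}\ip{e(t)}{X-\pi}$. A linear combination of the $e(t_i)$ is the residual vector of the same combination of the $z(t_i)$. Theorem~\ref{main} gives its limit law when the limiting variance is positive, and (\ref{moments}) does so when it is zero. The finite-dimensional distributions therefore converge. By (\ref{moments}) and Assumptions 1 and 2, $\E|G_N(t)-G_N(t')|^m=O(|t-t'|^{m\beta})$ uniformly in $N$. Taking $m>1/\beta$ proves tightness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bands}]
By Assumption 1 the $\gamma_N$ are bounded and equicontinuous. Arguing along subsequences, we may assume that they converge uniformly to some $\gamma$. After replacing $A$ by $M^{-1/2}A$, the matrix $M$ is the identity and $|a_k|^2\le\ell$. Put
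\[
\widehat M=\sum_kI_k(1-\pi_k)a_ka_k^\T,\qquad o(t)=\sum_kI_k(1-\pi_k)e_k(t)a_k,
\]
whose means are $M$ and $0$. When $\widehat M$ is invertible,
\[
n\widehat\gamma(t,t')=\sum_kI_k(1-\pi_k)e_k(t)e_k(t')-o(t)^\T\widehat M^{-1}o(t').
\]

For a unit vector $\lambda$, apply (\ref{bernstein}) and (\ref{landing}) to $v_k=(1-\pi_k)(a_k^\T\lambda)^2$. Here $\|v\|_\infty\le\ell$ and $\sum_kd_kv_k^2\le\ell$. Take $x=3p+\ell^{-1/2}$ and a $1/4$-net of the sphere with at most $9^p$ points. Since $p\ell\to0$, we find that $\widehat M-M\to0$ in operator norm, in probability.

Applying (\ref{moments}) to each coordinate of $o(t)$ shows that
\[
n^{-1}\E|o(t)|^2\le C\{\ell\gamma_N(t,t)+n^{-1}p\ell\np{e(t)}^2\}\to0.
\]
Next apply (\ref{moments}) to $v_k=n^{-1}(1-\pi_k)e_k(t)e_k(t')$. By Assumptions 1 and 2, both $\sum_kd_kv_k^2$ and $\np v$ tend to zero. Hence $\widehat\gamma(t,t')\to\gamma(t,t')$ in probability for each $(t,t')$.

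The variable $\Gamma=n^{-1}\sum_kI_k(1-\pi_k)|e_k|_\beta^2$ has bounded mean. The $\widehat e_k$ are also the sample residuals of the $e_k$, so
\[
\widehat\gamma(t,t)\le\Gamma,\qquad\E[\{G^*(t)-G^*(t')\}^2\mid I]\le\Gamma|t-t'|^{2\beta}.
\]
These bounds make the convergence of $\widehat\gamma$ uniform, and make the conditional laws of $G^*$ tight in probability. Together with Proposition~\ref{fclt}, they show that the studentized supremum of $\sqrt n(\widehat\mu_N-\mu_N)$ and, conditionally, that of $G^*$ have the same limit law. This is the law of the supremum norm of a continuous Gaussian process with unit variance, and its distribution function is continuous. The coverage statement follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For $y\in Q$ there is a number $c$ such that the stratum totals of $y$ are $m/2+c$ where $z_k=1$ and $m/2-c$ where $z_k=-1$. If $c\notin\mathbb Z+1/2$, each of the $p+1$ strata contains a fractional coordinate, so $y$ is not a vertex. At a vertex, therefore, $|c|\ge1/2$ and the stratum totals are integers. A fractional coordinate would then have a fractional companion in its stratum, which is again impossible at a vertex. Thus $I=X$ and $|\Delta|=(p+1)|c|\ge(p+1)/2$. Both bounds follow, because $\E(\Delta)=0$ and $\Pa(\Delta\le\sigma x)$ is constant for $|x|<(p+1)/\sqrt N$.
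\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Adamczak, R. \& Polaczyk, B. (2023). Concentration inequalities for some negatively dependent binary random variables. \textit{ALEA} \textbf{20}; arXiv:2108.12636.

Berger, Y. G. (1998). Rate of convergence to normal distribution for the Horvitz--Thompson estimator. \textit{J. Statist. Plann. Inference} \textbf{67}, 209--226.

Cardot, H., Degras, D. \& Josserand, E. (2013). Confidence bands for Horvitz--Thompson estimators using sampled noisy functional data. \textit{Bernoulli} \textbf{19}, 2067--2097.

Cardot, H., Goga, C. \& Lardin, P. (2014). Variance estimation and asymptotic confidence bands for the mean estimator of sampled functional data with high entropy unequal probability sampling designs. \textit{Scand. J. Statist.} \textbf{41}, 516--534.

Cardot, H. \& Josserand, E. (2011). Horvitz--Thompson estimators for functional data: asymptotic confidence bands and optimal allocation for stratified sampling. \textit{Biometrika} \textbf{98}, 107--118.

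Chatterjee, S., Dey, P. S. \& Goswami, S. (2023). Central limit theorem for Gram--Schmidt random walk design. arXiv:2305.12512.

Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168.

Cordero-Erausquin, D. \& Klartag, B. (2015). Moment measures. \textit{J. Funct. Anal.} \textbf{268}, 3834--3866.

Davezies, L., Hollard, G. \& Vergara Merino, P. (2024). Revisiting randomization with the cube method. arXiv:2407.13613.

Deville, J.-C. \& Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \textit{Biometrika} \textbf{91}, 893--912.

Deville, J.-C. \& Till\'e, Y. (2005). Variance approximation under balanced sampling. \textit{J. Statist. Plann. Inference} \textbf{128}, 569--591.

Fuller, W. A. (2009). Some design properties of a rejective sampling procedure. \textit{Biometrika} \textbf{96}, 933--944.

Goldstein, L. \& Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \textit{Ann. Appl. Probab.} \textbf{7}, 935--952.

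Gutenbrunner, C. \& Jure\v ckov\'a, J. (1992). Regression rank scores and regression quantiles. \textit{Ann. Statist.} \textbf{20}, 305--330.

H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \textit{Ann. Math. Statist.} \textbf{35}, 1491--1523.

Harshaw, C., S\"avje, F., Spielman, D. A. \& Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \textit{J. Amer. Statist. Assoc.} \textbf{119}, 2934--2946.

Ju, T., Schaefer, S., Warren, J. \& Desbrun, M. (2005). A geometric construction of coordinates for convex polyhedra using polar duals. \textit{Proc. Symp. Geometry Processing}, 181--186.

Lov\'asz, L. \& Vempala, S. (2006). Hit-and-run from a corner. \textit{SIAM J. Comput.} \textbf{35}, 985--1005.

Niazadeh, R., Paes Leme, R. \& Schneider, J. (2023). Combinatorial Bernoulli factories. \textit{Bernoulli} \textbf{29}; arXiv:2011.03865.

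Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \textit{Acta Sci. Math. (Szeged)} \textbf{34}, 335--343.

Sampford, M. R. (1967). On sampling without replacement with unequal probabilities of selection. \textit{Biometrika} \textbf{54}, 499--513.

Talagrand, M. (1996). New concentration inequalities in product spaces. \textit{Invent. Math.} \textbf{126}, 505--563.

Wachspress, E. L. (1975). \textit{A Rational Finite Element Basis}. New York: Academic Press.

Warren, J. (1996). Barycentric coordinates for convex polytopes. \textit{Adv. Comput. Math.} \textbf{6}, 97--108.

\endgroup
\end{document}
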